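\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\ALG}{\textnormal{ALG}}
\newcommand{\EM}{d_{\mathrm{EM}}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\fading}{\textsc{Fading-Greedy}\xspace}
\newcommand{\matroid}{\textsc{StableMatroid}\xspace}
\newcommand{\cardinality}{\textsc{StableCardinality}\xspace}

\title{Submodular Maximization with Constant Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sensitivity of an algorithm measures how far its output distribution
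moves when one element is removed from the input. For monotone submodular
maximization under a cardinality constraint $k$, McMeel and Yoshida (2020)
showed that greedy and broad classes of its randomized variants have
sensitivity $\Omega(k)$, the worst possible. Their work left open whether any
constant-factor approximation has sensitivity $o(k)$. We settle this question
with a polynomial-time $0.35$-approximation whose sensitivity is an absolute
constant. The same framework gives a $\frac12-O(\e)$ approximation with
sensitivity $O_\e(k^{1-\e/3})$ and, for rank-$k$ matroid constraints, a
constant-factor approximation with sensitivity $O(\log k)$. Some loss in
approximation is necessary: with polynomially many queries, every ratio above
$2-\sqrt2$ requires sensitivity $\Omega(k)$.
\end{abstract}

\section{Introduction}

Many selection tasks in machine learning, such as summarizing documents
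\cite{LB11} or placing sensors \cite{KSG08}, amount to maximizing a monotone
submodular function. In these tasks the user cares about the selected set
itself, and the list of candidates is rarely known exactly. If two copies of
a catalog differ in one item, we would like them to produce nearly the same
recommendations. The greedy algorithm does not have this property, since
removing its first choice may change all its later ones. Following the work
of Varma and Yoshida \cite{VY23} on graph algorithms, McMeel and Yoshida
\cite{MY20} formalized this requirement for submodular maximization as
\emph{sensitivity}. They found that the usual approximation algorithms are as
sensitive as they can be. In this paper we show that constant approximation
and constant sensitivity can nevertheless be achieved together.

\paragraph{Problem Formulation.}
The input is a monotone submodular function $f$ on a set $V$ of $n$ elements,
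with either a cardinality constraint $k$ or a matroid of rank at most $k$. We
write $\ALG(V)$ for the random feasible set returned by the algorithm, and
$\OPT$ for the optimal value. The instance $V-x$ is obtained by restricting
the function and the constraint to $V\setminus\{x\}$; the parameter $k$ stays
the same. We evaluate algorithms by two criteria.

-- \textbf{Approximation:} The algorithm is an $\alpha$-approximation if
$\E[f(\ALG(V))]\ge\alpha\,\OPT$ on all instances.

-- \textbf{Sensitivity:} The algorithm has sensitivity $\beta$ if, for every
instance and every $x\in V$, the two outputs can be coupled so that
$\E|\ALG(V)\triangle\ALG(V-x)|\le\beta$.

This is the worst-case notion of \cite{MY20}. It upper bounds the average
sensitivity, in which $x$ is uniformly random. Every algorithm has
sensitivity at most $2k$, and a one-element instance shows that an
$\alpha$-approximation has sensitivity at least $\alpha$.

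\paragraph{Our Results.}
We design a sampling routine with low sensitivity, and derive from it the
following polynomial-time algorithms.

-- For cardinality constraints, a $0.35$-approximation with sensitivity
$O(1)$, and a $(\frac12-3\e)$-approximation with sensitivity
$O(k^{1-\e/3}/\e^6)$ (Theorem~\ref{thm:card}).

-- For matroid constraints, an $\Omega(1)$-approximation with sensitivity
$O(\log k)$ (Theorem~\ref{thm:matroid}).

None of these bounds depends on $n$ or on the range of $f$. To our knowledge,
no constant-factor approximation with sensitivity $o(k)$ was known for either
constraint, regardless of running time. McMeel and Yoshida \cite{MY20} prove
a lower bound of $\Omega(k)$ for greedy, for randomized greedy, and for large
classes of rules that choose the next element from the current marginal
values. Their positive result needs $k=\Omega(n)$, and gives sensitivity
$o(k)$ only when the curvature of $f$ tends to zero. Our routine lies outside
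the classes they consider, because its decisions depend on the whole history
of the marginals of an auxiliary function.

Constant sensitivity is asymptotically optimal, but we do not determine the
best approximation ratio compatible with it, and our constant for matroids is
small and not optimized. We do show that the offline ratio $1-1/e$
\cite{NWF78} is out of reach: with polynomially many queries, sensitivity
$o(k)$ limits the ratio to $2-\sqrt2\approx0.586$ (Theorem~\ref{thm:lower}).

\paragraph{Technical Overview.}
Our starting point is the hierarchy of robustness levels that D\"utting et
al.\ \cite{DFL26} use for dynamic submodular maximization. At each level they
sample from a pool of candidates and filter out the candidates whose marginal
value has become too small. Early levels influence many later decisions, but
their pools are large, so a deletion rarely hits their samples. Following
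Zhang, Tatti and Gionis \cite{ZTG22}, elements are sampled with probability
inversely proportional to their value, so that all deletions do the same
expected damage. In \cite{DFL26} this structure limits the value lost by a
solution that has already been computed. We need to control what the
algorithm \emph{would have done} without the deleted element. One different
sample changes the filter, which changes later samples, and these differences
may multiply from level to level.

We use a continuum of levels, indexed by a time $t>0$. Each candidate $a$ has
a weight $w_a$ that caps its marginal value, and it is sampled at rate
$1/w_a$. The filter is gradual: a candidate whose marginal is an $m$ fraction
of its weight leaves the pool at rate $\kappa(m)/t$, for a decreasing
function $\kappa$. The analysis rests on a symmetry. A sample $u$ lowers the
marginal of a candidate $a$ by exactly as much as $a$ lowers the marginal of
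$u$. With inverse-weight sampling, the total effect of $u$ on the pool is
therefore the speed at which its own marginal decays. That marginal can decay
only once over all the levels. For a suitable $\kappa$, each difference
between two runs thus creates less than one new difference, in a weighted
sense, while the samples still retain more than half of their weight.

For matroids, we run the routine on the average of the capped objective and a
weighted rank function. Since more than half of the weight is retained, both
terms must be large. For cardinality constraints, all weights equal a
threshold, and the difficulty is that one deletion can move the right
threshold arbitrarily far. We prove that the output distributions, as the
threshold decreases until the budget is filled, trace a path of length
$O(k)$. Stopping at a random budget then costs only a constant factor in
sensitivity.

\paragraph{Related Work.}
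Consistent submodular maximization asks for a dynamic solution that changes
little after each update. It was introduced for insertions in
\cite{DFL24,DFL25}, where Fu, Zhang and Tao \cite{FZT26} showed that the best
ratio with polynomially many queries is $2-\sqrt2$. With deletions,
\cite{DFL26} obtains $\frac12-O(\e)$ with $O(1/\e^2)$ changes for cardinality
constraints, and $\frac14-O(\e)$ with $O(\log k/\e^2)$ changes for matroids.
These solutions depend on the order of the updates, so they do not bound
sensitivity. In the other direction, chaining our couplings gives a dynamic
solution with $O(1)$ expected changes per update, whose distribution depends
only on the current elements. We do not claim that these couplings are
efficiently computable. Our lower bound adapts the hard instances of
\cite{HKMY22,FZT26}.

Constant sensitivity is known for some graph problems. Censor-Hillel,
Haramaty and Karnin \cite{CHK16} proved that the random-order greedy maximal
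independent set needs one adjustment per update in expectation, and our
routine can be seen as a submodular analogue. Yoshida and Zhou \cite{YZ21}
study the sensitivity of maximum matching. Yoshida and Zhang \cite{YZ26} give
lower bounds for near-optimal maximum coverage when a point of the universe
is modified. Our analysis also uses the standard threshold argument for
submodular maximization \cite{BMKK14}, and compares runs one difference at a
time, as in path coupling \cite{BD97}.

\section{Preliminaries}

We write $S+x$ for $S\cup\{x\}$ and $f(T\mid S)=f(S\cup T)-f(S)$. The
function $f$ is monotone if these marginals are non-negative, and submodular
if $f(x\mid S)\ge f(x\mid T)$ for $S\subseteq T$ and $x\notin T$. Without
loss of generality $f(\emptyset)=0$. We use value and independence oracles,
exact real arithmetic, and exact sampling. Ties are broken by a fixed order
on the elements. See \cite{Sch03} for standard facts on matroids.

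For distributions $\mu,\mu'$ on a finite metric space, the earth mover's
distance $\EM(\mu,\mu')$ is the minimum expected distance over all couplings.
By Kantorovich duality, it equals the maximum of $\E_\mu h-\E_{\mu'}h$ over
$1$-Lipschitz functions $h$. The distance between two sets is the size of
their symmetric difference. The distance between two sequences of distinct
items is the least number of single-item insertions and deletions that turn
one into the other. The map from a sequence to the set of its first $k$ items
is $2$-Lipschitz.

Given positive weights $w$, let $w(S)=\sum_{a\in S}w_a$. The
\emph{convolution} of $f$ with $w$ is
\[
  f^w(S)=\min_{B\subseteq S}\ \bigl\{f(B)+w(S\setminus B)\bigr\}.
\]
It is classical that $f^w$ is monotone and submodular \cite{Edm70}, and it
can be evaluated in polynomial time by submodular minimization \cite{Sch03}.
Note that $f^w\le f$, and that $f^w(S)$ depends only on the restriction of
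$f$ to $S$. The next lemma is proved in Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:conv}
For every set $S$ the following hold.
\begin{itemize}
\item[(i)] $\min\{w_a,f(a\mid S)\}\le f^w(a\mid S)\le w_a$ for all
$a\notin S$.
\item[(ii)] There is $B\subseteq S$ with $f(B)\le2w(B)$ such that
$f(a\mid B)<2w_a$ for all $a\notin S$ with $f^w(a\mid S)<w_a$.
\end{itemize}
\end{lemma}

\section{A Low-Sensitivity Framework}\label{sec:framework}

This section describes the routine \fading, on which all our algorithms are
built. Its input is a finite set $U$ of \emph{items}, positive weights $w$,
and a monotone submodular function $g$ on $U$ with $g(\emptyset)=0$ and
$g(a)\le w_a$. The \emph{relative marginal} of an item is
\[
  m_a(S)=g(a\mid S)/w_a\in[0,1].
\]

\paragraph{Hazard Function.}
The routine is governed by a convex, continuously differentiable function
$\kappa:[0,1]\to[0,\infty)$ with $\kappa'<0$, $\kappa(1)=0$, and
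$\kappa(\eta)=1$ for some $\eta\in(\frac12,1)$. We call $\eta$ the
\emph{efficiency}. Let $\psi=1/|\kappa'|$. By convexity,
\begin{equation}\label{eq:convex}
  \bigl(\kappa(m')-\kappa(m)\bigr)\,\psi(m')\le m-m'
  \qquad\text{for } m'\le m.
\end{equation}
We use two such functions.

-- \textbf{Gentle hazard.} Here $\eta=e^{-3/5}>0.5488$. We set
$\kappa(m)=(m^{-5/3}-1)/(e-1)$ on $[\eta,1]$, and extend $\kappa$ to
$[0,\eta]$ by its tangent line at $\eta$.

-- \textbf{Steep hazard.} For $\e\in(0,\frac12)$ we set $\kappa(m)=(1-m)/\e$,
so that $\eta=1-\e$.

\paragraph{Sampling Routine.}
The routine keeps a set $S_t$ of accepted items and a pool $A_t$, starting
from $S_0=\emptyset$ and $A_0=\{a:m_a(\emptyset)=1\}$. At time $t>0$, each
item $a\in A_t$ is
\[
  \text{\emph{accepted} at rate } \frac1{w_a},
  \qquad\text{and \emph{dismissed} at rate } \frac{\kappa(m_a(S_t))}{t}.
\]
In both cases it leaves the pool. Nothing is dismissed before the first
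acceptance, so there is no singularity at $t=0$. The pool becomes empty
almost surely, and the output is the sequence of accepted items. The
pseudocode gives an equivalent description. Its integral is a finite sum of
logarithms, and a run evaluates $g$ at most $O(|U|^2)$ times.

\begin{algorithm}[ht]
\caption{\fading}
\begin{algorithmic}[1]
\STATE \textbf{Input:} Items $U$, weights $w$, function $g$, hazard $\kappa$
\STATE For each $a$ with $g(a)=w_a$, draw an independent exponential time
$T_a$ of mean $w_a$
\FOR{each such $a$, in increasing order of $T_a$}
\STATE Accept $a$ at time $T_a$ with probability
$\exp\bigl(-\int_0^{T_a}\kappa(m_a(S_t))\,dt/t\bigr)$
\ENDFOR
\STATE \textbf{Return} the accepted items, in order
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of \fading}

We begin with the two properties that yield the approximation guarantees.

\begin{lemma}\label{lem:value}
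Let $S$ be the set accepted by \fading. For
$\ell\in\mathbb N\cup\{\infty\}$, let $S^{(\ell)}$ consist of its first
$\ell$ items (all of them, if there are fewer).
\begin{itemize}
\item[(i)] Every item $a\notin S$ satisfies $g(a\mid S)<w_a$.
\item[(ii)] For every fixed $Z\subseteq U$, we have
$\E[g(S^{(\ell)}\cap Z)]\ge\eta\,\E[w(S^{(\ell)}\cap Z)]$.
\end{itemize}
\end{lemma}

\begin{proof}
An item with $m_a(S)=1$ has relative marginal $1$ at all times. It is in the
initial pool and is never dismissed, which proves (i).

For (ii), fix an item $a$, and let $\tau$ be the time of the $\ell$-th
acceptance, or $\infty$ if there is none. The process
$Y_t=(t/w_a)\ind{a\in A_t}$ is non-negative and starts at $0$. While $a$ is
in the pool, its drift is
\[
  \frac1{w_a}-\frac t{w_a}\left(\frac1{w_a}+\frac{\kappa(m_a(S_t))}t\right)
  \le\frac{1-\kappa(m_a(S_t))}{w_a}.
\]
Apply optional stopping at $\min\{\tau,t\}$ and let $t\to\infty$. Dominated
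convergence applies, since $\kappa$ is bounded and $a$ stays in the pool for
expected time at most $w_a$. We get
\[
  0\le\E\int_0^\tau\ind{a\in A_t}\frac{1-\kappa(m_a(S_t))}{w_a}\,dt
  =\E\left[\ind{a\in S^{(\ell)}}\bigl(1-\kappa(\hat m_a)\bigr)\right],
\]
where $\hat m_a$ is the relative marginal of $a$ just before its acceptance.
The equality holds because $1/w_a$ is the acceptance rate. By convexity,
$1-\kappa(m)\le|\kappa'(\eta)|(m-\eta)$, and hence
$\E[\ind{a\in S^{(\ell)}}\hat m_a]\ge\eta\Pr[a\in S^{(\ell)}]$. Finally,
submodularity gives
$g(S^{(\ell)}\cap Z)\ge\sum_{a\in S^{(\ell)}\cap Z}w_a\hat m_a$.
\end{proof}

We now turn to sensitivity. For disjoint $S,A\subseteq U$ and $t>0$, let
$\nu_t(S,A)$ be the distribution of the sequence accepted after time $t$,
when the routine is started from $(S_t,A_t)=(S,A)$. Call a continuous
non-increasing function $\phi:(0,\infty)\to(0,\infty)$ \emph{admissible} if,
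for every item $u$, all $m\in[0,1]$ and all $0<t\le r$,
\begin{equation}\label{eq:admissible}
  1+m\,\frac{\phi(r)}{r}\int_t^r\Bigl(\frac ts\Bigr)^{\kappa(m)}
  e^{-(s-t)/w_u}\,ds\ \le\ \phi(t)\,\psi(m).
\end{equation}
The following lemma is the main step of the paper.

\begin{lemma}\label{lem:influence}
If $\phi$ is admissible, then for all $t>0$, all disjoint $S,A$, and all
$u\notin S\cup A$,
\begin{equation}\label{eq:pool}
  \EM\bigl(\nu_t(S,A+u),\nu_t(S,A)\bigr)\le\phi(t)\,\psi(m_u(S)).
\end{equation}
\end{lemma}

\begin{proof}
Let $(S_r,A_r)_{r\ge t}$ be the run started from $(S,A)$ at time $t$. We call
it the \emph{reference run}; it does not involve $u$. Define
\[
  D_r=\sum_{a\in A_r}\bigl(m_a(S_r)-m_a(S_r+u)\bigr)
     =\sum_{a\in A_r}\frac{g(u\mid S_r)-g(u\mid S_r+a)}{w_a}\ \ge0 .
\]
The two sums agree term by term, as one sees by expanding the marginals.
Since $a$ is accepted at rate $1/w_a$, the second sum is the rate at which
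$g(u\mid S_r)$ decreases in expectation. This marginal is non-negative, so
\begin{equation}\label{eq:budget}
  \int_t^\infty\E[D_r]\,dr\le g(u\mid S)=w_u\,m_u(S).
\end{equation}
We prove \eqref{eq:pool} by induction on $|A|$, together with a bound on the
effect of an extra accepted item:
\begin{equation}\label{eq:accepted}
  \EM\bigl(\nu_t(S+u,A),\nu_t(S,A)\bigr)
  \le\int_t^\infty\frac{\phi(r)}r\,\E[D_r]\,dr .
\end{equation}

\medskip\noindent\textbf{Step 1: An extra accepted item.}
We prove \eqref{eq:accepted}, assuming \eqref{eq:pool} with $A$ replaced by
any smaller set. For $A=\emptyset$ there is nothing to prove. Fix a
$1$-Lipschitz function $h$ on sequences. Describe the state of a run by
$(\sigma,A')$, where $\sigma$ is the sequence accepted since time $t$ and
$A'$ is the pool. Let $L_r$ and $L^u_r$ be the generators on these finitely
many states when the marginals are taken with respect to $S\cup\sigma$ and
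$(S\cup\sigma)+u$, respectively. With $\circ$ denoting concatenation, define
\[
  H_r(\sigma,A')=\E[h(\sigma\circ\sigma')],
  \qquad\text{where }\sigma'\sim\nu_r\bigl((S\cup\sigma)+u,A'\bigr).
\]
This bounded function satisfies the backward equation
$\partial_rH_r+L^u_rH_r=0$, and it equals $h(\sigma)$ when $A'=\emptyset$.
Dynkin's formula along the reference run $(\sigma_r,A_r)$ therefore gives
\[
  \E_{\nu_t(S,A)}h-\E_{\nu_t(S+u,A)}h
  =\E\int_t^\infty(L_r-L^u_r)H_r(\sigma_r,A_r)\,dr .
\]
The generators differ only in their dismissal rates, so the integrand is
\[
  \sum_{a\in A_r}\frac{\kappa(m_a(S_r+u))-\kappa(m_a(S_r))}{r}\,
  \bigl(H_r(\sigma_r,A_r)-H_r(\sigma_r,A_r-a)\bigr).
\]
Apply \eqref{eq:pool} to the accepted set $S_r+u$, the pool $A_r-a$ and the
item $a$. It bounds the absolute value of the last factor by
$\phi(r)\psi(m_a(S_r+u))$. By \eqref{eq:convex}, the absolute value of the
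integrand is then at most $\phi(r)D_r/r$. Duality yields
\eqref{eq:accepted}.

\medskip\noindent\textbf{Step 2: An extra item in the pool.}
We prove \eqref{eq:pool}, using \eqref{eq:accepted} for pools of size at most
$|A|$. An item affects the others only after it is accepted. We can thus let
the run from $(S,A+u)$ follow the reference run, with independent clocks for
$u$, until the time $T$ at which $u$ is accepted. If $u$ is dismissed, we set
$T=\infty$, and the outputs coincide. Otherwise, the outputs continue with
$u$ followed by a sample of $\nu_T(S_T+u,A_T)$, and with a sample of
$\nu_T(S_T,A_T)$. The left-hand side of \eqref{eq:pool} is therefore at most
\[
  1+\E\Bigl[\ind{T<\infty}\,
  \EM\bigl(\nu_T(S_T+u,A_T),\nu_T(S_T,A_T)\bigr)\Bigr].
\]
Let $m=m_u(S)$. Marginals only decrease, so the dismissal rate of $u$ at time
$s$ is at least $\kappa(m)/s$. Conditional on the whole reference run, the
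density of $T$ at $s$ is thus at most $p(s)/w_u$, where
$p(s)=(t/s)^{\kappa(m)}e^{-(s-t)/w_u}$. By \eqref{eq:accepted} and the Markov
property of the reference run, the last display is at most
\begin{align*}
  1+\int_t^\infty\frac{p(s)}{w_u}\int_s^\infty\frac{\phi(r)}r\,\E[D_r]\,dr\,ds
  &=1+\int_t^\infty\frac{\E[D_r]}{w_u}
     \left(\frac{\phi(r)}r\int_t^rp(s)\,ds\right)dr\\
  &\le1+m\,\sup_{r\ge t}\ \frac{\phi(r)}r\int_t^rp(s)\,ds
     \tag{By \eqref{eq:budget}}\\
  &\le\phi(t)\,\psi(m). \tag{By \eqref{eq:admissible}}
\end{align*}
This completes the induction.
\end{proof}

Finding admissible functions is a calculation, which we defer to
Appendix~\ref{app:missing}.

\begin{claim}\label{cl:admissible}
For the gentle hazard and any weights, $\phi\equiv200$ is admissible. For the
steep hazard and unit weights, $\phi(t)=\gamma\max\{1,\gamma/t\}^\gamma$ is
admissible, where $\gamma=2/\e$.
\end{claim}

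\begin{lemma}\label{lem:stable}
Suppose that one item $u$ is removed from the input of \fading.
\begin{itemize}
\item[(i)] With the gentle hazard, the distribution of the output sequence
moves by at most $207$.
\item[(ii)] With the steep hazard and equal weights, the distribution of the
set $S^{(k)}$ moves by $O(k^{1-\e/3}/\e)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $t>0$. The two runs can be coupled to agree on all other items up to time
$t$, unless $u$ is accepted by then, which has probability at most $t/w_u$.
If $u$ was not accepted and is not in the pool at time $t$, the runs agree
forever. If it is in the pool, Lemma~\ref{lem:influence} bounds the remaining
distance by $\phi(t)\psi(1)$, since $\psi$ is non-decreasing.

For (i), let $t\to0$ and note that $200\,\psi(1)=120(e-1)<207$. For (ii),
scale $g$, the weights and time by a common factor so that the weights are
$1$; this does not change the output. The distribution of $S^{(k)}$ moves by
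at most $2kt+2\e\phi(t)$. For $t=\gamma k^{-1/(\gamma+1)}$ this equals
$(2\gamma+4)k^{\gamma/(\gamma+1)}$, and $1/(\gamma+1)\ge\e/3$.
\end{proof}

\section{Matroid Constraint}\label{sec:matroid}

We now instantiate the framework for matroids, obtaining the algorithm
\matroid. It first discards all loops and all elements of value zero.

\paragraph{Items and Weights.}
Let $\Lambda$ be the smallest power of $20$ that is at least $8k$. Draw
$b\in\{0,1\}$ uniformly, and partition the elements into the \emph{windows}
\[
  V_i=\{x:\Lambda^i\le f(x)<\Lambda^{i+2}\},\qquad i\equiv b\pmod2 .
\]
The \emph{labels} of window $i$ are the powers of $20$ in
$[\Lambda^i,\Lambda^{i+2})$. Its items are the pairs $(x,\lambda)$, where
$x\in V_i$ and $\lambda$ is one of these labels. The weight of $(x,\lambda)$
is $\lambda$. We evaluate $f$ on a set of items by ignoring the labels, which
preserves monotonicity and submodularity. For a set $S$ of items, let
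$S_\lambda=\{x:(x,\lambda)\in S\}$, and define
\[
  R(S)=\sum_\lambda\lambda\cdot\rk(S_\lambda),
  \qquad g(S)=\tfrac12\bigl(f^w(S)+R(S)\bigr).
\]
The function $g$ is monotone and submodular, with $g(a)\le w_a$.

\paragraph{The Algorithm.}
\matroid runs \fading with the gentle hazard, independently in each non-empty
window. It then scans all accepted items by decreasing label, and adds the
element of an item to the solution if it is new and keeps the solution
independent.

\subsection{Analysis of \matroid}

Assume $\OPT>0$, and let $V_i$ be the highest non-empty window. With
probability $\frac12$ over $b$, the largest singleton value lies in
$[\Lambda^{i+1},\Lambda^{i+2})$, so that $\OPT\ge\Lambda^{i+1}$. The next two
lemmas are conditional on this event. Let $S$ be the set accepted in this
window, and $I\subseteq S$ the items kept by the scan. The items of $S$ are
scanned before all others.

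\begin{lemma}\label{lem:mat-opt}
In every realization, $\OPT\le56\,w(S)$.
\end{lemma}

\begin{proof}
Let $B\subseteq S$ be given by Lemma~\ref{lem:conv}(ii), let $O$ be an
optimal solution, and let $O'=\{o\in O:f(o\mid B)\ge2\Lambda^i\}$. Then
$O'\subseteq V_i$. For $o\in O'$, let $\lambda_o$ be the largest power of
$20$ that is at most $f(o\mid B)/2$. It is a label of the window, and
$2\lambda_o\le f(o\mid B)<40\lambda_o$.

We claim that $S_{\lambda_o}$ spans $o$. This is clear if the item
$a=(o,\lambda_o)$ is in $S$. Otherwise, $f^w(a\mid S)=w_a$ by the choice of
$B$, while $g(a\mid S)<w_a$ by Lemma~\ref{lem:value}(i). Hence
$R(a\mid S)<w_a$, which proves the claim. Since $O$ is independent, at most
$|S_\lambda|$ elements of $O'$ have $\lambda_o=\lambda$. Thus
$\sum_{o\in O'}\lambda_o\le w(S)$, and
\[
  \OPT\le f(B)+\sum_{o\in O}f(o\mid B)\le2w(S)+40w(S)+2k\Lambda^i .
\]
The last term is at most $\Lambda^{i+1}/4\le\OPT/4$, and the lemma follows.
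\end{proof}

\begin{lemma}\label{lem:mat-alg}
It holds that $\E[f(I)]\ge0.047\,\E[w(S)]$.
\end{lemma}

\begin{proof}
For each label $\lambda$, the scan keeps at least $\rk(S_\lambda)$ items of
label at least $\lambda$. Summing over the labels,
\[
  w(I)\ge\sum_\lambda\Bigl(\lambda-\frac\lambda{20}\Bigr)\rk(S_\lambda)
  \ge R(S)-\frac{w(S)}{20}.
\]
The marginals of $f^w$ are at most the weights, so
\[
  f(I)\ge f^w(I)\ge f^w(S)-w(S)+w(I)\ge2g(S)-\tfrac{21}{20}w(S).
\]
By Lemma~\ref{lem:value}(ii), the expectation of the right-hand side is at
least $(2\eta-1.05)\,\E[w(S)]$.
\end{proof}

\begin{theorem}\label{thm:matroid}
\matroid is a $\frac1{2400}$-approximation and has sensitivity $O(\log k)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:mat-opt} and~\ref{lem:mat-alg} and monotonicity, the ratio
is at least $\frac12\cdot\frac{0.047}{56}>\frac1{2400}$. For the sensitivity,
use the same $b$ on both instances. Deleting an element removes $O(\log k)$
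items from one window and changes nothing else. By Lemma~\ref{lem:stable}(i)
and the triangle inequality, the distribution of the accepted items moves by
$O(\log k)$. The scan computes the greedy basis, for a fixed order, in the
matroid where copies of an element are parallel. Adding one item changes this
basis by at most one insertion and one removal, so the scan is $2$-Lipschitz.
\end{proof}

\paragraph{Running time.}
There are $O(n\log k)$ items, so the algorithm evaluates $g$ at most
$O(n^2\log^2k)$ times. Each evaluation takes one submodular minimization and
$O(\log k)$ rank computations.

\section{Cardinality Constraint}\label{sec:card}

For cardinality constraints, the items are the elements themselves and they
all have the same weight. Fix one of the two hazards and a precision
$\e\in(0,\frac15)$. We assume $k\ge4/\e$, since otherwise the greedy
algorithm has sensitivity $O(1/\e)$.

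For $j\in\mathbb Z$, let $\theta_j=(1+\e)^{-j}$. Consider \fading with
$w\equiv\theta_j$ and $g=f^w$. Let $\mu_j$ be the distribution of $S^{(k)}$,
and let $N_j$ be its expected size. If no singleton value lies in
$[\theta_j,n\theta_j]$, then $g(S)=\theta_j|S|$ on all subsets of the initial
pool, so the whole pool is accepted in uniformly random order. Such indices
form at most $n+1$ intervals, on each of which $\mu_j$ is constant and $N_j$
is known. In particular, $N_j=0$ for all small enough $j$, and $\mu_j$ is
constant for all large enough $j$. We denote this last distribution by
$\mu_\infty$, with the convention $\infty-1=\infty$.

There are $O(n\log(2n)/\e)$ other indices, and for these we estimate $N_j$
from independent runs. By Hoeffding's inequality, polynomially many runs give
estimates $\hat N_j$ that are \emph{accurate}, meaning $|\hat N_j-N_j|\le1$
for all $j$, with probability at least $1-1/k$. Where $N_j$ is known we set
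$\hat N_j=N_j$.

The algorithm \cardinality finds the first threshold at which the expected
size exceeds a random budget. It returns either a sample at that threshold,
or a run at the previous threshold that ends with fewer than $k$ elements.

\begin{algorithm}[ht]
\caption{\cardinality}
\begin{algorithmic}[1]
\STATE \textbf{Input:} Function $f$ on $V$, cardinality $k$, precision $\e$,
hazard of efficiency $\eta$
\STATE Compute the estimates $\hat N_j$, and draw $K$ uniformly from
$[(1-2\e)k,(1-\e)k]$
\STATE $J\gets\min\{j:\hat N_j>K\}$, or $J\gets\infty$ if there is no such $j$
\STATE Draw $P$ from $\mu_J$
\STATE Draw $q=\lceil(4/\e)\ln(1/\e)\rceil$ independent sets from $\mu_{J-1}$,
and $K'$ uniformly from $[(1-\e/2)k,k]$
\STATE Let $Q$ be the first of these sets with size less than $K'$, or
$\emptyset$ if there is none
\STATE \textbf{Return} $P$ with probability $1/(1+\eta)$, and $Q$ otherwise
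\end{algorithmic}
\end{algorithm}

Our main result is proved in Appendix~\ref{app:card}.

\begin{theorem}\label{thm:card}
With the gentle hazard and $\e=1/500$, \cardinality is a $0.35$-approximation
with sensitivity $O(1)$. With the steep hazard, it is a
$(\frac12-3\e)$-approximation with sensitivity $O(k^{1-\e/3}/\e^6)$.
\end{theorem}

\paragraph{Running time.}
The algorithm calls \fading a number of times polynomial in $n$, $k$ and
$1/\e$. Each call performs $O(n^2)$ submodular minimizations.

\paragraph{A Limit on the Approximation.}
The barrier of Fu, Zhang and Tao \cite{FZT26} for consistent algorithms also
holds for sensitivity. Their statement concerns worst-case changes in a
stream, so we give a direct proof in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Fix $\zeta>0$. Any $(2-\sqrt2+\zeta)$-approximation for cardinality
constraints that makes polynomially many value queries has sensitivity
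$\Omega(\zeta k)$ for all large enough $k$.
\end{theorem}

\appendix

\section{Missing Proofs}\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
Using a minimizer for $S$ as a candidate for $S+a$ shows that
$f^w(a\mid S)\le w_a$. If the inequality is strict, a minimizer for $S+a$
contains $a$, so
\begin{equation}\label{eq:minimizer}
  f^w(S+a)=f(B'+a)+w(S\setminus B')\qquad\text{for some }B'\subseteq S.
\end{equation}
The right-hand side is at least $f^w(S)+f(a\mid B')\ge f^w(S)+f(a\mid S)$.
This proves (i).

For (ii), let $B$ minimize $f(B)-2w(B)$ over the subsets of $S$. Comparison
with $\emptyset$ gives $f(B)\le2w(B)$. Suppose that $f^w(a\mid S)<w_a$, take
$B'$ from \eqref{eq:minimizer}, and let $D=B'\setminus B$. Then
\[
  f(B'+a)+w(S\setminus B')<f^w(S)+w_a
  \le f(B\cap B')+w(S\setminus B')+w(D)+w_a .
\]
By submodularity, $f(D+a\mid B)\le f(D+a\mid B\cap B')<w(D)+w_a$. The choice
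of $B$ gives $f(D\mid B)\ge2w(D)$. Hence $w(D)<w_a$, and
$f(a\mid B)\le f(D+a\mid B)<2w_a$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:admissible}]
Consider the gentle hazard. For $c\ge0$, let
$G(c)=\sup_{y\ge1}\frac1y\int_1^ys^{-c}\,ds$, which is non-increasing in $c$.
Dropping the exponential factor, the left-hand side of \eqref{eq:admissible}
is at most $1+200\,m\,G(\kappa(m))$.

For $c\in(0,1)$, the expression under the supremum is
$(y^{-c}-y^{-1})/(1-c)$. It is maximized when $y^{1-c}=1/c$, so
$G(c)=c^{c/(1-c)}$. Also, $G(0)=1$ and $G(1)=1/e$. Equivalently,
\[
  \frac1{G(c)}=e\cdot\exp\int_0^1\ln\bigl(c+(1-c)s\bigr)\,ds
  \qquad\text{for }c\in[0,1].
\]
This is $e$ times a geometric mean of non-negative affine functions of $c$,
so it is concave. It follows that $1/G(c)\ge1+(e-1)c$ on $[0,1]$.

Let $\rho=\frac5{3(e-1)}<0.97$. For $m\ge\eta$ we have $\kappa(m)\le1$ and
\[
  m\,|\kappa'(m)|=\rho\,m^{-5/3}=\rho\bigl(1+(e-1)\kappa(m)\bigr).
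\]
Therefore $m\,G(\kappa(m))\le\rho\,\psi(m)$. This inequality extends to
$m<\eta$, where the left-hand side is smaller than at $\eta$ and $\psi$ is
constant. Moreover, $\psi(m)\ge\psi(\eta)=\eta/(\rho e)>1/5$. Hence
$1+200\rho\,\psi(m)\le200\,\psi(m)$, as required.

For the steep hazard, $\psi\equiv\e=2/\gamma$ and $1\le\phi(t)/\gamma$. The
integral in \eqref{eq:admissible} is at most $\min\{r-t,1\}$, so it suffices
to show that
\[
  \frac{\phi(r)}{\phi(t)}\cdot\frac{\min\{r-t,1\}}r\le\frac1\gamma .
\]
This is immediate if $r\ge\gamma$. If $r<\gamma$, the left-hand side is at
most $y^\gamma(1-y)\le1/\gamma$, where $y=t/r$.
\end{proof}

\subsection{Cardinality Constraint}\label{app:card}

\begin{lemma}\label{lem:card-approx}
\cardinality has approximation ratio at least $(1-5\e)\frac\eta{1+\eta}$.
\end{lemma}

\begin{proof}
Fix accurate estimates and the value of $K$. If $J=\infty$, then at most $K$
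elements have positive value. Both $P$ and $Q$ contain all of them, and are
optimal. Otherwise, let $\theta=\theta_{J-1}$. Since
$N_J\ge K-1\ge(1-3\e)k$, Lemma~\ref{lem:value}(ii) and $f\ge f^w$ give
\[
  \E[f(P)]\ge\eta\,\theta_JN_J\ge(1-4\e)\,\eta k\theta .
\]
Next, $N_{J-1}\le K+1\le(1-3\e/4)k$. By Markov's inequality, a sample of
$\mu_{J-1}$ has size less than $(1-\e/2)k$ with probability at least $\e/4$.
With probability at least $1-\e$, the set $Q$ is thus one of the samples, and
it has size less than $k$. It is then the entire output of its run. By
Lemmas~\ref{lem:value}(i) and~\ref{lem:conv}(i), $f(x\mid Q)<\theta$ for all
$x$, so $\OPT\le f(Q)+k\theta$. Hence
\[
  \E[f(Q)]\ge(1-\e)\max\{\OPT-k\theta,0\}.
\]
Mixing the two bounds with weights $\frac1{1+\eta}$ and $\frac\eta{1+\eta}$
gives at least $(1-4\e)\frac\eta{1+\eta}\OPT$. Finally, the estimates are
accurate with probability at least $1-1/k\ge1-\e$.
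\end{proof}

To bound the sensitivity, we show that $\mu_j$ moves little in total before
the budget is filled. Let $\Delta_j=\EM(\mu_j,\mu_{j+1})$.

\begin{lemma}\label{lem:path}
If $N_i<k$, then $\sum_{j\le i}\Delta_j=O(k/\e)$.
\end{lemma}

\begin{proof}
Let $z_j$ be the expected size of the entire accepted set at threshold
$\theta_j$, and let $c=\lceil\log_{1+\e}12\rceil=O(1/\e)$. Take $j'\ge j+c$,
and let $S,S'$ be the entire accepted sets of independent runs at the
thresholds $\theta=\theta_j$ and $\theta'=\theta_{j'}$. Note that
$\eta\theta\ge6\theta'$.

Fix an outcome of $S'$. Let $B\subseteq S'$ be given by
Lemma~\ref{lem:conv}(ii) for the weights $\theta'$, and let
$Z=(V\setminus S')\cup B$. By Lemma~\ref{lem:value}(i), every $x\in Z$ has
$f(x\mid B)\le2\theta'$. Applying Lemma~\ref{lem:value}(ii) to $S$, we get
\[
  6\theta'\,\E|S\cap Z|\le\E[f(S\cap Z)]
  \le2\theta'|B|+2\theta'\,\E|S\cap Z| .
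\]
Thus $\E|S\cap Z|\le|B|/2$. Since $V\setminus Z=S'\setminus B$, for every
outcome of $S'$ we have
\begin{equation}\label{eq:nested}
  \E|S\setminus S'|\le|B|/2
  \qquad\text{and}\qquad z_j\le|S'|-|B|/2 .
\end{equation}
Averaging over $S'$ gives $\E|S\setminus S'|\le z_{j'}-z_j$, and therefore
\[
  \E|S\triangle S'|=z_{j'}-z_j+2\,\E|S\setminus S'|\le3(z_{j'}-z_j).
\]

Any other coupling of $S$ and $S'$ is worse by at most a factor of $2$.
Indeed, suppose that $x$ belongs to the two sets with probabilities $y$ and
$y'$. Under any coupling,
\[
  \Pr[x\in S\triangle S']\le\min\{y+y',\,2-y-y'\}\le2(y+y'-2yy'),
\]
and $y+y'-2yy'$ is the probability under independence. (For $y+y'\le1$, the
second inequality follows from $4yy'\le(y+y')^2$. The other case follows by
taking complements.) We couple the runs so that their times $T_x$ are
proportional. Both outputs are then subsequences of one ordering of $V$, so
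their distance as sequences is $|S\triangle S'|$. Passing to the first $k$
elements,
\[
  \EM(\mu_j,\mu_{j'})\le12(z_{j'}-z_j)\qquad\text{for all }j'\ge j+c .
\]
By the triangle inequality,
\[
  \Delta_j\le12(z_{j+c+1}-z_j)+12(z_{j+c+1}-z_{j+1}).
\]
Since $N_i<k$, some outcome at threshold $\theta_i$ has fewer than $k$
elements. By \eqref{eq:nested}, $z_j\le k$ for all $j\le i-c$. The sum of the
last display over $j\le i-2c-1$ thus telescopes to at most $12(2c+1)k$. Each
of the remaining $2c+1$ terms $\Delta_j$ is at most $2k$.
\end{proof}

\begin{lemma}\label{lem:card-sens}
Suppose that deleting an element moves each $\mu_j$ by at most $\beta$, where
$\beta\ge1$. Then \cardinality has sensitivity $O(\beta/\e^5)$.
\end{lemma}

\begin{proof}
We write $\mu'_j,N'_j,\hat N'_j,\Delta'_j,J'$ for the quantities of the
instance $V-x$. The two executions share $K$, $K'$ and the final coin. An
estimate is inaccurate with probability at most $2/k$, which contributes at
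most $4$ to the expected distance. So fix accurate estimates. Then
$|\hat N_j-\hat N'_j|\le\beta+2$ for all $j$.

The event $J\le j<J'$ means that
$\max_{i\le j}\hat N'_i\le K<\max_{i\le j}\hat N_i$. Its probability is at
most $(\beta+2)/(\e k)$, and it is possible only if $N'_j<k$. For
$b\in\{0,1\}$, whenever $J\le J'$ we have
\[
  \EM(\mu_{J-b},\mu'_{J'-b})\le\beta+\sum_j\ind{J\le j<J'}\,\Delta'_{j-b}.
\]
By Lemma~\ref{lem:path}, the expectation of the sum is at most
$\frac{\beta+2}{\e k}\cdot O(k/\e)$. The case $J>J'$ is symmetric. Hence
\begin{equation}\label{eq:selected}
  \E_K\bigl[\EM(\mu_{J-b},\mu'_{J'-b})\bigr]=O(\beta/\e^2).
\end{equation}
For $b=0$, this bounds the expected distance between the two copies of $P$.

For $Q$, fix $K$ and couple the $q$ pairs of samples optimally and
independently. Let $D$ be the sum of their distances, so that
$\E[D]=O(q\beta/\e^2)$ by \eqref{eq:selected}. The executions select the same
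index, or both select none, unless $K'$ separates the sizes within some pair.
Given the samples, this has probability at most $2D/(\e k)$. The expected
distance between the two copies of $Q$ is therefore at most
$\E[D+2k\cdot2D/(\e k)]=O(\beta/\e^5)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:card}]
We combine Lemmas~\ref{lem:stable}, \ref{lem:card-approx}
and~\ref{lem:card-sens}. For the gentle hazard we may take $\beta=414$, and
$\eta/(1+\eta)>0.354$. With $\e=1/500$, the ratio exceeds $0.35$ and the
sensitivity is $O(1)$. For the steep hazard, $\beta=O(k^{1-\e/3}/\e)$, and
the ratio is at least $(1-5\e)(1-\e)/2\ge\frac12-3\e$.
\end{proof}

\subsection{The Lower Bound}\label{app:lower}

The quadratic profile used below is due to \cite{HKMY22}. Continuing it
smoothly, so as to hide a set that complements one extra element, is the
approach of \cite{FZT26}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
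Let $\tau=\sqrt2$ and $M=2+\tau$, and fix a small $\delta\in(0,\frac1{10})$.
Define $v(y)=(1+\tau)y-y^2/2$ on $[0,\tau]$, and $v(y)=M-e^{\tau-y}$ for
$y\ge\tau$. This function is increasing, concave, and twice continuously
differentiable. For $a\in[0,1]$, $y\ge0$ and $z\in\{0,1\}$, let
\[
  F(a,y,z)=v\bigl(y+\min\{a,\delta\}\bigr)+(a-\delta)^+\,v'(y+\delta)
  +\frac z2\bigl((\tau-\delta-y)^+\bigr)^2 .
\]
We have $\partial_aF=v'(y+\min\{a,\delta\})$. For $y\le\tau-\delta$, the
derivative $\partial_yF$ equals $1+\tau-y-a$ if $z=0$, and $1+\delta-a$ if
$z=1$. For $y\ge\tau-\delta$, it equals $v'(y+a)$ if $a\le\delta$, and
$(1+\delta-a)e^{\tau-\delta-y}$ otherwise. These expressions agree on their
common boundaries. Thus $\partial_aF$, $\partial_yF$ and the increment in $z$
are non-negative and non-increasing in every variable.

Let $\ell=k-1$ and $C=\tau+1+\ln(1/\delta)$. Take a set $X$ of
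$\lceil e^2C\ell/\delta\rceil$ elements, a uniformly random $O\subseteq X$ of
size $\ell$, and one more element $x^*$. By the above,
\[
  f(S)=\min\left\{M-\delta,\
  F\left(\frac{|S\cap O|}\ell,\frac{|S\cap(X\setminus O)|}\ell,
  \ind{x^*\in S}\right)\right\}
\]
is monotone and submodular on $X+x^*$.

Consider the instance $X$. There $f(S)$ equals
$f_0(S)=\min\{M-\delta,v(|S|/\ell)\}$ whenever $|S|\ge C\ell$ or
$|S\cap O|\le\delta\ell$. For a fixed $S$ with $|S|<C\ell$ and
$j=\lceil\delta\ell\rceil$,
\[
  \Pr\bigl[|S\cap O|\ge j\bigr]
  \le\binom\ell j\Bigl(\frac{|S|}{|X|}\Bigr)^j\le e^{-\delta\ell}.
\]
Fix the random bits of the algorithm, run it on $f_0$, and take a union bound
over its queries and its output. With probability $1-o(1)$ it behaves in the
same way on $f$, and returns at most $\delta\ell$ elements of $O$. So there
is a fixed $O$ with $\E|\ALG(X)\cap O|\le(\delta+o(1))\ell$.

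Now consider the instance $X+x^*$. A direct computation gives
$F(1,0,1)=M-(1+\tau)\delta+\delta^2$, so $\OPT\ge f(O+x^*)\ge M-3\delta$. For
large $k$, every feasible set has $y\le1+\delta$. Since $\partial_aF\le3$,
its value is at most
\[
  F(0,1+\delta,1)+3a\le1+(1+\delta)^2+3a .
\]
If the sensitivity is $\beta$, the output on $X+x^*$ has
$\E[a]\le\delta+o(1)+\beta/\ell$. The approximation guarantee then implies
\[
  (2-\sqrt2+\zeta)(M-3\delta)\le2+6\delta+o(1)+3\beta/\ell .
\]
As $(2-\sqrt2)M=2$, taking $\delta$ to be a small constant multiple of
$\zeta$ gives $\beta=\Omega(\zeta k)$.
\end{proof}

\end{document}
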